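# Nonsingularity of the direct scattering transform for the KP II equation with large complex potentials: the sharp condition on the imaginary part

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We consider the heat operator of the KP II equation with a complex potential $u=V+iW\in L^p(\mathbb R^2)$, $3/2\le p<2$. We prove that the direct scattering equation has no irregular points if $\iint|\partial_xW|\,dxdy<2\pi$, however large $V$ may be, and we estimate its resolvent. The condition is exact: for smooth compactly supported $W$, the transform is nonsingular for all real smooth compactly supported $V$ if and only if $\iint|\partial_xW|\,dxdy\le2\pi$. Large potentials were previously treated only in the real case.*

## 0 Introduction.

The KP II equation
$$(u_t-6uu_x+u_{xxx})_x=-3u_{yy}$$
is integrated by means of the heat operator $L=\partial_y-\partial_x^2+u(x,y)$ [D], [ZS]. For decaying potentials the scattering transform of $L$ was introduced by Ablowitz, Bar Yaacov and Fokas [ABF]. Its direct part is a family of Fredholm equations depending on $\lambda\in\mathbb C$. A point $\lambda$ is called *irregular* if the homogeneous equation has a nonzero solution. For small potentials there are no such points, and the theory was made rigorous by Wickerhauser [W] and by Fokas and Sung [FS].

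Grinevich [G] removed the smallness assumption for real smooth exponentially decaying potentials. He did not exclude irregular points, but showed that the wave function and the scattering data extend regularly through them. Recently Chen [C] used this theorem to prove large data scattering for KP II. He defines the scattering data of real $L^2$ potentials with Lorentz or mixed-norm localization by a limiting procedure. In [C], too, irregular points remain possible, and reality of $u$ is essential.

In this paper we determine how far the reality assumption can be dropped. Write $u=V+iW$ with real $V,W$, and put
$$\sigma(W)=\frac1{2\pi}\iint|\partial_xW|\,dxdy,$$
where $\partial_xW$ may be a finite measure. We obtain the following results.

1. If $u\in L^p$, $3/2\le p<2$, and $\sigma(W)<1$, then there are no irregular points off the real axis, and the resolvent has an explicit bound. In the scale-invariant space $L^{3/2}$ the bound is uniform in $\lambda\in\mathbb C$ (Theorem 1).
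2. If $W\in C_0^\infty$ and $\sigma(W)>1$, then some real $V\in C_0^\infty$ produces an irregular point (Theorem 2).
3. For $W\in C_0^\infty$, the condition $\sigma(W)\le1$ is necessary and sufficient for regularity with all real $V\in C_0^\infty$ (Theorem 3).

Already for $W=0$ the first statement strengthens the theorem of [G]. Exponential decay is replaced by $u=O((1+|x|+|y|)^{-1-\varepsilon})$, no smoothness is needed, and irregular points do not occur at all.

**Remark 1.** Several ingredients come from earlier work. A Sturm-type count of nodal domains is the key step of [G]. Averaging a count of sign changes over all directions is the device used by Milnor for the total curvature of knots [M]. The Green function of $L$ is, up to sign and gauge, the extended sine kernel (see [KT]), and determinants of such kernels are known to be averages over non-intersecting paths [KM], [BCR]. This suggests their positivity for real $u$.

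The paper is arranged as follows. Section 1 introduces the determinant of the direct problem. Section 2 proves a complex version of Sturm's theorem for matrices and transfers it to $L$. Section 3 contains the regularity results, and Section 4 constructs irregular points.

## 1 The scattering transform and its determinant.

Let $z=(x,y)$, $\lambda=\lambda_R+i\lambda_I$ and $\beta=|\lambda_I|$. The solution $\Psi=e^{\lambda x+\lambda^2y}\chi$ of $L\Psi=0$ and the scattering data are defined by
$$\chi=1-\hat G(\lambda)u\chi,\qquad b(\lambda)=\iint u\chi\,e^{2i\lambda_Ix+4i\lambda_I\lambda_Ry}dxdy.\tag{1}$$
Here $\hat G(\lambda)$ is convolution with
$$G(\lambda,x,y)=\frac1{4\pi^2}\iint\frac{e^{i(\xi x+\eta y)}\,d\xi d\eta}{\xi^2+i\eta-2i\lambda\xi}.$$
Let $h(x,y)=(4\pi y)^{-1/2}e^{-x^2/4y}$ for $y>0$, and $h=0$ for $y\le0$. Integration in $\eta$ and a shift of $\xi$ give, with $X=x+2\lambda_Ry$,
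$$G=e^{-i\lambda_IX+\beta^2y}\,(h-r_\beta)(X,y),\qquad r_\beta(x,y)=\frac1{2\pi}\int_{-\beta}^{\beta}e^{i\xi x-\xi^2y}d\xi.\tag{2}$$

**Lemma 1.** *Let $3/2\le p<2$, and let $\lambda_I\neq0$ if $p>3/2$. For $f,g\in L^{2p}$ the operator $f\hat G(\lambda)g$ is Hilbert–Schmidt, depends continuously on $\lambda$ in that norm, and*
$$\|f\hat G(\lambda)g\|_{HS}\le C_p\,\beta^{3/p-2}\|f\|_{2p}\|g\|_{2p}.\tag{3}$$

**Proof of Lemma 1.** We use the bound
$$|G|\le\mathrm{const}\,(|X|+|y|^{1/2}+\beta|y|)^{-1},\tag{4}$$
which also appears in [C]. For $\beta=0$ it is elementary, and otherwise scaling reduces it to $\beta=1$.

Consider the integral of $e^{i\xi X+(1-\xi^2)y}/2\pi$ over $|\xi|<1$ if $y\le1$, and over $|\xi|>1$ if $y>1$. It equals $e^yr_1$ in the first case and $e^y(h-r_1)$ in the second. The amplitude $e^{(1-\xi^2)y}$ has integral $O((1+|y|)^{-1})$, and its maximum and variation are uniformly bounded. So both integrals are $O((1+|X|+|y|)^{-1})$. The remaining term $e^yh$, $0<y\le1$, clearly satisfies (4).

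By (4), $\|G\|_{L^{s,\infty}}\le C\beta^{1-3/s}$ for $2\le s\le3$. Take $s=p/(p-1)$. The weak Young inequality, applied to $\iint|f(z)|^2|G(z-z')|^2|g(z')|^2$, gives (3). By (2), $G$ is continuous in $\lambda$ with values in $L^2_{loc}$. This gives continuity for $f,g\in C_0^\infty$, and (3) extends it to all $f,g$. ∎

For $\varphi=|u|^{1/2}\chi$, equation (1) becomes
$$(1+K)\varphi=|u|^{1/2},\qquad K=K_\lambda(u)=|u|^{1/2}\,\hat G(\lambda)\,u|u|^{-1/2}.\tag{5}$$
We call $\lambda$ irregular if $1+K$ is not invertible on $L^2$. For $u\in L^1\cap L^\infty$ this is equivalent to the existence of a bounded nonzero solution of $\chi=-\hat Gu\chi$.

Put $D(u)=D_\lambda(u)=\det_2(1+K)$. The regularized determinant is continuous in the Hilbert–Schmidt norm, vanishes exactly at irregular points, and satisfies Carleman's inequalities ([S], Chapter 9; [DS], XI.6):
$$|D|\le e^{\|K\|_{HS}^2/2},\qquad |D|\,\|(1+K)^{-1}\|\le e^{(1+\|K\|_{HS}^2)/2}.\tag{6}$$

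The determinant is determined by the traces of $K^n$, $n\ge2$, which are cyclic integrals of $\prod_j u(z_j)G(z_j-z_{j+1})$. Hence it does not depend on how $u$ is split into two factors. Together with (3), this has three consequences.

- $D$ is continuous on $L^p$, the function $D(u_0+\zeta u_1)$ is entire in $\zeta$, and $D(\zeta u)=1+O(\zeta^2)$.
- If $\lambda$ is real and $u\in L^{3/2}$, all the cyclic integrals vanish, so $D=1$.
- The exponential factor in (2) cancels in the cyclic integrals. The shear $x\to X$ preserves $\sigma$ and the $L^p$ norms. So we may assume $\lambda=i\beta$, and for $u\in C_0^\infty$ we may replace $G$ by $h-r_\beta$.

We now express $D$ through the evolution operator. Let $H$ be the causal Green operator of $\partial_y-\partial_x^2$, and let $R$ have the kernel $R(z,z')=\int e_\xi(z)e^*_\xi(z')\,d\mu(\xi)$. Two cases are needed.

*The line.* Here $e_\xi=e^{i\xi x-\xi^2y}$, $e_\xi^*=1/e_\xi$, and $d\mu=d\xi/2\pi$ on $[-\beta,\beta]$. The kernel of $H-R$ is $h-r_\beta$.

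*The interval $[-\ell,\ell]$ with Dirichlet conditions.* Let $\kappa_j=\pi j/2\ell$ and $\phi_j=\ell^{-1/2}\sin\kappa_j(x+\ell)$. Here $e_j=e^{-\kappa_j^2y}\phi_j$, $e_j^*=e^{\kappa_j^2y}\phi_j$, and $\mu$ is the counting measure on $\{1,\dots,N\}$.

**Lemma 2.** *Let $u\in C_0^\infty$ be supported in $y_-<y<y_+$. Let $U$ and $U_0$ be the evolution operators from $y_-$ to $y_+$ for the potentials $u$ and $0$. Then in both cases*
$$\det\nolimits_2(1+(H-R)u)=e^{\iint u(z)R(z,z)dz}\,\det\nolimits_{L^2(\mu)}(1+\mathcal M),\tag{7}$$
*where $\mathcal M$ has the kernel*
$$\mathcal M(\xi,\xi')=\int e_\xi^*(x,y_+)\,\big[(U-U_0)e_{\xi'}(\cdot,y_-)\big](x)\,dx.$$

**Proof of Lemma 2.** We work in $L^2$ of a rectangle containing the support of $u$. The operator $Hu$ is of Volterra type, so $\det_2(1+Hu)=1$. The operator $Ru$ factors through $L^2(\mu)$ as a product of two Hilbert–Schmidt operators. Therefore the left side of (7) equals $e^{\mathrm{tr}\,Ru}\det(1-(1+Hu)^{-1}Ru)$.

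Interchanging the two factors gives the operator in $L^2(\mu)$ with kernel $-\iint e_\xi^*u\psi_{\xi'}$, where $\psi_{\xi'}=(1+Hu)^{-1}e_{\xi'}$. The function $\psi_{\xi'}$ solves $L\psi=0$ and equals $e_{\xi'}$ at $y=y_-$. It remains to integrate in $y$ the identity
$$\frac d{dy}\int e_\xi^*(\psi_{\xi'}-e_{\xi'})\,dx=-\int e_\xi^*u\psi_{\xi'}\,dx.\qquad∎$$

## 2 Homogeneous solutions and their angular variation.

We begin with a finite-dimensional model. Let $1\le N\le M$ and $0<\vartheta_1<\dots<\vartheta_M<\pi$. Denote by $\mathsf C$ the $M\times N$ matrix $(\sin j\vartheta_l)$. The functions $\sin j\vartheta$, $j\le N$, span the space of functions $\sin\vartheta\,P(\cos\vartheta)$ with $\deg P<N$. By the Vandermonde formula, all $N\times N$ minors of $\mathsf C$ are nonzero and have the same sign.

For $v\in\mathbb R^M$ let $S(v)$ be the number of sign changes, zero entries being ignored. We use three classical facts.

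- **(S1)** If all minors of $B$ are nonnegative, then $S(Bv)\le S(v)$. This is Schoenberg's variation diminishing theorem ([K], Chapter 5).
- **(S2)** If $v$ is in the range of $\mathsf C$, then $S(v)\le N-1$, because $P$ has at most $N-1$ roots.
- **(S3)** If $\mathsf C^tv=0$ and $v\ne0$, then $S(v)\ge N$. Otherwise a polynomial $P$ with one root at each sign change of $v$ would give a vector in the range of $\mathsf C$ not orthogonal to $v$.

Let $\tilde S(v)$ be that one of the numbers $S(v)$, $S(v)+1$ which has the parity of $N-1$. It is a nondecreasing function of $S(v)$. For $\psi\in\mathbb C^M$ and $w\in\mathbb R^M$ define
$$\Theta(\psi)=\int_0^\pi\tilde S\big(\mathrm{Re}\,e^{i\alpha}\psi\big)\,d\alpha,\qquad \mathrm{var}\,w=\sum_{l<M}|w_{l+1}-w_l|+|w_1-w_M|.$$

**Lemma 3.** *If all minors of $B$ are nonnegative, then $\Theta(B\psi)\le\Theta(\psi)$. If $E=\mathrm{diag}(e^{a_l+iw_l})$ with real $a,w$, then $\Theta(E\psi)\le\Theta(\psi)+\mathrm{var}\,w$.*

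**Proof of Lemma 3.** The first statement follows from (S1), since $B$ is real.

For the second, let $\psi\neq0$, list its nonzero entries in order as $\psi^1,\dots,\psi^m$, and put $\psi^{m+1}=(-1)^{N-1}\psi^1$. For all but finitely many $\alpha$, the number $\tilde S(\mathrm{Re}\,e^{i\alpha}\psi)$ counts the sign changes in the sequence $\mathrm{Re}\,e^{i\alpha}\psi^s$, $1\le s\le m+1$. Two neighbours give a sign change on a set of $\alpha$ whose measure is the angle between them, taken in $[0,\pi]$. Thus
$$\Theta(\psi)=\sum_{s=1}^m\angle(\psi^s,\psi^{s+1}).$$
Multiplication by $E$ changes the angle between entries $l$ and $l'$ by at most $|w_l-w_{l'}|$. The sum of these changes is at most $\mathrm{var}\,w$. ∎

**Lemma 4.** *Let $B$ be invertible with nonnegative minors. Let $E_1,\dots,E_n$ be diagonal matrices as in Lemma 3, with phase vectors $w^1,\dots,w^n$. If $\sum_k\mathrm{var}\,w^k<2\pi$, then*
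$$\det\big(\mathsf C^tE_nBE_{n-1}\cdots BE_1\mathsf C\big)\ne0.\tag{8}$$

**Proof of Lemma 4.** Suppose the determinant vanishes. Then there is $\psi\ne0$ in the complex range of $\mathsf C$ such that $\psi'=E_nB\cdots BE_1\psi$ satisfies $\mathsf C^t\psi'=0$. Note that $\psi'\ne0$.

By (S2), $\Theta(\psi)\le\pi(N-1)$. By (S3) and the choice of parity, $\tilde S(\mathrm{Re}\,e^{i\alpha}\psi')\ge N+1$ for almost every $\alpha$, so $\Theta(\psi')\ge\pi(N+1)$. Lemma 3 now gives $\sum_k\mathrm{var}\,w^k\ge2\pi$, a contradiction. ∎

To pass to the heat operator we use Hurwitz's theorem: on a connected open set, a locally uniform limit of holomorphic functions without zeros has no zeros or vanishes identically.

**Lemma 5.** *Let $V,W\in C_0^\infty$ be real and $\lambda_I\ne0$. Then $D(V)\ge1$, and $D(V+\zeta W)\ne0$ whenever $|\mathrm{Im}\,\zeta|\,\sigma(W)<1$.*

**Proof of Lemma 5.** We may assume that $\lambda=i\beta$ and that the supports lie in $0<y<T$. Put $u=V+\zeta W$. We make three successive approximations, each locally uniform in $\zeta$.

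*First,* replace the line by $[-\ell,\ell]$ and take $N=\lfloor2\ell\beta/\pi\rfloor$. The Dirichlet heat kernel $h_\ell$ increases to $h$ as $\ell\to\infty$. The kernel $R$ of the interval equals
$$\frac1{2\ell}\sum_{j\le N}e^{-\kappa_j^2(y-y')}\big[\cos\kappa_j(x-x')-(-1)^j\cos\kappa_j(x+x')\big].$$
The first part is a Riemann sum for $r_\beta$. The second is an alternating sum and is $O(1/\ell)$ on compact sets. So $H-R$ converges in the Hilbert–Schmidt norm on a fixed rectangle. By Lemma 2,
$$D(u)=\lim_{\ell\to\infty}e^{\iint u\sum_{j\le N}\phi_j^2}\,\det\Big[e^{\kappa_j^2T}(\phi_j,U\phi_{j'})\Big]_{j,j'\le N}.$$

*Second,* let $\tau=T/n$. By the Feynman–Kac formula and dominated convergence, the matrix elements of $U$ are the limits, as $n\to\infty$, of those of
$$e^{-\tau u(\cdot,n\tau)}e^{\tau\partial_x^2}\cdots e^{-\tau u(\cdot,\tau)}e^{\tau\partial_x^2}.$$
The rightmost factor multiplies $\phi_{j'}$ by a positive number.

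*Third,* replace the remaining $n$ integrations by Riemann sums on the grid $x_l=-\ell+2\ell l/(M+1)$, $1\le l\le M$. Up to a positive constant we obtain the determinant (8), with
$$\vartheta_l=\frac{\pi l}{M+1},\qquad E_k=\mathrm{diag}\big(e^{-\tau u(x_l,k\tau)}\big),\qquad B=\big(h_\ell(x_l,x_{l'};\tau)\big).$$
The minors of $B$ are nonnegative by the theorem of Karlin and McGregor [KM], since they are transition densities of non-colliding Brownian motions killed at $\pm\ell$. Also $B=\sum_je^{-\kappa_j^2\tau}\phi_j\phi_j^t$ is positive definite, since $\phi_1,\dots,\phi_M$ are independent on the grid.

Apply these approximations first to $u=\zeta V$. By the Cauchy–Binet formula, each approximant is a finite sum $f(\zeta)=\sum a_\nu e^{s_\nu\zeta}$ with $a_\nu\ge0$ and real $s_\nu$. Jensen's inequality gives
$$f(1)\ge f(0)\exp\big(f'(0)/f(0)\big).$$
A sequence of such sums converges locally uniformly to $D(\zeta V)=1+O(\zeta^2)$. Hence $D(V)\ge1$.

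For $u=V+\zeta W$, the phases of the $E_k$ satisfy
$$\sum_k\mathrm{var}\,w^k\le|\mathrm{Im}\,\zeta|\;\tau\sum_k\int|\partial_xW(x,k\tau)|\,dx,$$
because $W$ has compact support. The right side tends to $2\pi|\mathrm{Im}\,\zeta|\sigma(W)$ as $n\to\infty$. Fix $\varrho>0$ with $\varrho\,\sigma(W)<1$. By Lemma 4, the approximants with large $n$ have no zeros in the strip $|\mathrm{Im}\,\zeta|<\varrho$. Their limit is at least $1$ at $\zeta=0$, so it has no zeros in this strip either. ∎

## 3 Regularity of the direct spectral transform.

**Theorem 1.** *Let $u=V+iW\in L^p(\mathbb R^2)$, $3/2\le p<2$, and let $\sigma=\sigma(W)<1$. Then:*

1. *Every nonreal $\lambda$ is regular, and*
$$\|(1+K_\lambda(u))^{-1}\|\le\sqrt e\,\exp\Big(\frac{C_p\,|\lambda_I|^{6/p-4}\,\|u\|_p^2}{1-\sigma}\Big).\tag{9}$$
*If $W=0$, then $D_\lambda(u)\ge1$.*
2. *For $p=3/2$ this holds for all $\lambda\in\mathbb C$, and the bound does not depend on $\lambda$.*
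3. *If $u\in L^1\cap L^{3/2}$, then for every $\lambda$ equation (1) has exactly one solution with $|u|^{1/2}\chi\in L^2$. The scattering data are continuous on $\mathbb C$, and*
$$|b(\lambda)|\le\sqrt e\,\|u\|_1\exp\big(C\|u\|_{3/2}^2/(1-\sigma)\big).$$

**Proof of Theorem 1.** We first approximate $W$ in $L^p$ by functions $W_n\in C_0^\infty$ with $\sigma(W_n)\le\sigma$. Mollification gives a smooth function $w$ tending to zero at infinity. Replacing $w$ by $\mathrm{sgn}(w)(|w|-\varepsilon)_+$ gives compact support, and a second mollification restores smoothness. None of these operations increases $\sigma$. Choose also real $V_n\in C_0^\infty$ with $V_n\to V$ in $L^p$.

The functions $D(V_n+\zeta W_n)$ converge to $F(\zeta)=D(V+\zeta W)$. By (3) and (6) they are locally bounded, so the convergence is locally uniform. Lemma 5 and Hurwitz's theorem show that $F(0)\ge1$ and that $F$ has no zeros for $|\mathrm{Im}\,\zeta|\,\sigma<1$. In particular $D(u)=F(i)\ne0$.

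Put $\varrho=2/(1+\sigma)$. In the disc $|\zeta|<\varrho$ the function $F$ has no zeros. By (3) and (6), it satisfies $\log|F|\le\mathcal A$ there, with $\mathcal A=C_p\beta^{6/p-4}\|u\|_p^2$. Harnack's inequality for the nonnegative harmonic function $\mathcal A-\log|F|$ gives
$$\mathcal A-\log|F(i)|\le\frac{\varrho+1}{\varrho-1}\big(\mathcal A-\log F(0)\big)\le\frac{4\mathcal A}{1-\sigma}.$$
Together with (6), this proves (9). For $p=3/2$ and real $\lambda$ we have $D=1$, and (6) applies directly.

If also $u\in L^1$, the right side of (5) belongs to $L^2$. So (5) has a unique solution $\varphi$, which is continuous in $\lambda$ by Lemma 1. Then $\chi=1-\hat G\,u|u|^{-1/2}\varphi$ solves (1). The function $b$ is continuous, and $|b|\le\|u\|_1^{1/2}\|\varphi\|_2$. ∎

For smooth compactly supported potentials the limiting case is regular too.

**Lemma 6.** *Let $V,W\in C_0^\infty$ be real and $\sigma(W)=1$. Then $u=V+iW$ has no irregular points.*

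**Proof of Lemma 6.** Suppose $D_\lambda(u)=0$. Choose an open disc $O$ on whose closure $\partial_xW>0$. For real $f\in C_0^\infty(O)$ and small real $s$ we have $\sigma(W+sf)=1$, since $\iint\partial_xf=0$. By Theorem 1, the functions $D(V+\theta(iW+\zeta f))$, $0<\theta<1$, have no zeros in a fixed disc around $\zeta=0$. Letting $\theta\to1$, we obtain
$$D(u+\zeta f)\equiv0\quad\text{for every real } f\in C_0^\infty(O).\tag{10}$$

We work in $L^2$ of a rectangle containing $O$ and the support of $u$. Let $\chi_1,\dots,\chi_d$ and $\chi_1^*,\dots,\chi_d^*$ be bases of the kernels of $1+\hat Gu$ and $1+\hat G^tu$, where $t$ denotes transposition. The functions $u\chi_j^*$ form a basis of the kernel of $(1+\hat Gu)^t$. The perturbation $\hat Gf$ acts from the kernel to the cokernel by the matrix
$$\iint u\chi_j^*\,\hat Gf\chi_l=-\iint f\chi_j^*\chi_l.\tag{11}$$
If this matrix is invertible, then, by the Schur complement formula, $1+\hat G(u+\zeta f)$ is invertible for small $\zeta\ne0$. This would contradict (10).

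Each combination $\chi$ of the $\chi_l$ extends to the plane by $\chi=-\hat Gu\chi$. It is smooth and satisfies $|\chi_y-\chi_{xx}|\le\mathrm{const}\,(|\chi|+|\chi_x|)$. By (4), $\chi$ and its derivatives are $O(1/|x|)$, locally uniformly in $y$. A solution of this inequality which vanishes on an open set vanishes on the horizontal lines through that set [SS]. It then vanishes everywhere, by forward uniqueness and by the backward uniqueness theorem for $L^2$ solutions [LM].

So the $\chi_l$ are linearly independent on every open set, and the same holds for the $\chi_j^*$. Hence each of the determinants $\det[\chi_l(z_k)]$ and $\det[\chi_j^*(z_k)]$ is nonzero on an open dense subset of $O^d$. Choose $(z_1,\dots,z_d)$ in both subsets and take $f$ close to $\sum_k\delta_{z_k}$. Then (11) is invertible, which is the required contradiction. ∎

## 4 Irregular points above the threshold.

We now construct real potentials for which the determinant is close to a sum of two exponentials. The two terms correspond to two positions of $N$ particles. The following lemma isolates the contribution of exactly $N$ particles.

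**Lemma 7.** *Let $m_\beta(\xi,\xi')$ be holomorphic near the closed unit bidisc and converge on it uniformly to $m=\sum m_{jl}\xi^j\xi'^l$ as $\beta\to0$. Regard $m_\beta$ as a kernel in $L^2([-\beta,\beta],d\xi/2\pi)$. Then for each $N\ge1$*
$$\lim_{\beta\to0}\beta^{N^2}\det\big(1+\beta^{-2N}m_\beta\big)=c_N\det[m_{jl}]_{0\le j,l<N},\qquad c_N>0.$$
*The limit is uniform in parameters if the bounds and the convergence of $m_\beta$ are.*

**Proof of Lemma 7.** Let $m^\beta_{jl}$ be the Taylor coefficients of $m_\beta$, which are uniformly bounded. Put $\Gamma_{jl}=\frac1{2\pi}\int_{-1}^1s^{j+l}ds$. By the Cauchy–Binet formula, the $k$-th coefficient of the Fredholm series of $m_\beta$ is
$$d_k=\sum_{I,J}\beta^{k+|I|+|J|}\det m^\beta_{IJ}\,\det\Gamma_{IJ}.$$
Here $I,J$ run over the $k$-element subsets of $\{0,1,\dots\}$, and $|I|$ is the sum of the elements of $I$.

For $\beta\le1/2$ we have $\sum_I\beta^{|I|}\le2^k\beta^{k(k-1)/2}$. Hadamard's inequality then gives $|d_k|\le(Ck)^k\beta^{k^2}$. So in the series $\sum_k\beta^{N^2-2Nk}d_k$ the $k$-th term is bounded by $(Ck)^k\beta^{(k-N)^2}$. By dominated convergence only $k=N$ survives, and within that term only $I=J=\{0,\dots,N-1\}$. The constant $c_N$ is a Gram determinant. ∎

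**Theorem 2.** *Let $W\in C_0^\infty$ be real and $\sigma(W)>1$. Then there are a real $V\in C_0^\infty$ and $\beta>0$ such that $\lambda=i\beta$ is irregular for $V+iW$.*

**Proof of Theorem 2.** Assume that the support of $W$ lies in $0<y<T$.

*Step 1: a system of curves.* Since $\iint\partial_xW=0$, we have $\iint(\partial_xW)_+>\pi$. So for a sufficiently fine partition $x_1<\dots<x_{N+1}$ of a large interval,
$$\sum_{j=1}^N\int\big(W(x_{j+1},y)-W(x_j,y)\big)_+dy>\pi.$$
Put $\gamma_{2j-1}=x_j$ and $\gamma_{2j}=x_j+s_j(y)(x_{j+1}-x_j)$. Here $s_j$ is smooth, $0<s_j<1$, and $s_j$ is close in measure to the indicator of the set where $W(x_{j+1},y)>W(x_j,y)$. Then deform the curves near $y=0$ and $y=T$, where $W$ vanishes, keeping their order.

We obtain smooth curves $\gamma_1<\dots<\gamma_{2N}$ on $[0,T]$ with $\gamma_\nu(0)=\gamma_\nu(T)=\nu$ and $\Phi(0)>\pi$, where
$$W_t(x,y)=W(x+t,y),\qquad \Phi_\nu(t)=\int_0^TW_t(\gamma_\nu(y),y)\,dy,\qquad \Phi=\sum_\nu(-1)^\nu\Phi_\nu.$$
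The function $\Phi$ is continuous and vanishes for large $t$. Let $t_1>0$ be the first point where $\Phi=\pi/2$.

Consider the functions of $(\zeta,t)\in\mathbb C\times[0,t_1]$ of the form
$$\mathrm{const}\cdot\det(1+\mathcal M),\tag{12}$$
where $\mathcal M$ is the operator of Lemma 2 on the line for the potential $V+\zeta W_t$. The real function $V\in C_0^\infty$ and the number $\beta>0$ are arbitrary but independent of $(\zeta,t)$. Let $\mathcal Z$ be the closure of this set under locally uniform convergence. Put $q_\nu=e^{-\zeta\Phi_\nu(t)}$. In Steps 2 and 3 we prove that
$$F_0=q_1q_3\cdots q_{2N-1}+q_2q_4\cdots q_{2N}\in\mathcal Z.\tag{13}$$

*Step 2: reduction to $N$ particles.* Let $\omega$ be Brownian motion with generator $\partial_x^2$, started from $x'$ at time $y_-$. By the Feynman–Kac formula,
$$\mathcal M(\xi,\xi')=\int dx'\,e_{\xi'}(x',y_-)\;\mathbb E\Big[e_\xi^*(\omega(y_+),y_+)\Big(e^{-\int u(\omega(y),y)dy}-1\Big)\Big].\tag{14}$$
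Only paths meeting the support of $u$ contribute. Gaussian tails therefore make (14) absolutely convergent and entire in $\xi,\xi'$.

Fix times $y_1<\dots<y_n$ with $y_1<0$ and $y_n>T$, nonnegative functions $f_k\in C_0^\infty(\mathbb R)$, and $c>0$. Take
$$V=-\sum_k\log\big(1+cf_k(x)\big)\,\delta_\varepsilon(y-y_k),$$
where $\delta_\varepsilon\ge0$ is a smooth compactly supported approximate identity. As $\varepsilon\to0$, the factor $e^{-\int V}$ in (14) converges boundedly to $\prod_k(1+cf_k(\omega(y_k)))$. So the limiting kernel $\mathcal M_c$ satisfies $\det(1+\mathcal M_c)\in\mathcal Z$ for every $\beta$.

The kernel $\mathcal M_c$ is a polynomial in $c$ whose coefficients are entire in $\xi,\xi'$ and do not depend on $\beta$. The coefficient of $c^n$ is
$$m(\xi,\xi')=\iint e^*_\xi(x,y_n)\,\mathcal T(x,x')\,e_{\xi'}(x',y_1)\,dxdx',\qquad \mathcal T=f_nU_{n-1}f_{n-1}\cdots U_1f_1.$$
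Here $U_k$ is the evolution operator from $y_k$ to $y_{k+1}$ for the potential $\zeta W_t$.

Set $c^n=\beta^{-2N}$ and let $\beta\to0$. Lemma 7 gives $\det[m_{jl}]_{0\le j,l<N}\in\mathcal Z$. The coefficient of $\xi^j$ in $e_\xi$, and likewise in $e_\xi^*$, is a polynomial in $x$ of degree exactly $j$. Row and column operations therefore give
$$\det\Big[\iint x^j\,\mathcal T(x,x')\,x'^l\,dxdx'\Big]_{0\le j,l<N}\in\mathcal Z.\tag{15}$$
The kernels of the $U_k$ are continuous. So (15) remains true when the $f_k$ are finite positive combinations of delta functions.

*Step 3: choice of the masses.* Let $T/\tau$ be an integer. Use the times $-\tau,0,\tau,\dots,T,T+\tau$ and place the following masses.

- At time $-\tau$: unit masses at the points $2j-\frac12$, $1\le j\le N$.
- At time $0$: masses $1/h(\frac12,\tau)$ at the points $1,\dots,2N$.
- At time $k\tau\in(0,T]$: masses $1/h\big(\gamma_\nu(k\tau)-\gamma_\nu(k\tau-\tau),\tau\big)$ at the points $\gamma_\nu(k\tau)$.
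- At time $T+\tau$: masses $a_j/h(\frac12,\tau)$ at the points $2j+\frac12$, $0\le j\le N$, where $a_j>0$.

The function (15) becomes
$$\det\big(X_1\,\mathrm{diag}(a_j)\,A_\tau Q_\tau P_\tau X_0\big).$$
Here $X_0$ and $X_1$ are the Vandermonde matrices of the first and last sets of points, of sizes $N\times N$ and $N\times(N+1)$. The matrices $P_\tau$, $Q_\tau$, $A_\tau$ describe the passages from $-\tau$ to $0$, from $0$ to $T$, and from $T$ to $T+\tau$.

As $\tau\to0$, only nearest neighbours contribute to $P_\tau$ and $A_\tau$. So $P_\tau\to P$, where $P_{\nu j}=1$ for $\nu\in\{2j-1,2j\}$, and $A_\tau\to A$, where $A_{j\nu}=1$ for $\nu\in\{2j,2j+1\}$. All other entries of $P$ and $A$ are zero.

The matrix $Q_\tau$ is a product of $T/\tau$ matrices. Since the curves are disjoint, the off-diagonal entries of each factor are $O(e^{-\mathrm{const}/\tau})$. Each diagonal entry is the mean of $e^{-\zeta\int W_t}$ over a Brownian bridge of duration $\tau$, and equals
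$$1-\zeta\tau W_t(\gamma_\nu(k\tau),k\tau)+O(\tau^{3/2}).$$
Hence $Q_\tau\to Q=\mathrm{diag}(q_\nu)$, locally uniformly in $(\zeta,t)$.

The matrix $AQP$ has rows $0,\dots,N$. Its column $j$ contains $q_{2j-1}$ in row $j-1$, $q_{2j}$ in row $j$, and zeros elsewhere. The minor obtained by deleting row $l$ is therefore $\prod_{j\le l}q_{2j-1}\prod_{j>l}q_{2j}$. Let $\Delta_l>0$ be the minor of $X_1$ with column $l$ deleted. The Cauchy–Binet formula shows, after division by a constant, that
$$\sum_{l=0}^N\frac{\Delta_l}{a_l}\prod_{j\le l}q_{2j-1}\prod_{j>l}q_{2j}\in\mathcal Z.$$
Take $a_0=\Delta_0$ and $a_N=\Delta_N$, and let the other $a_l$ tend to infinity. This proves (13).

*Step 4: an exact zero.* Up to a nonvanishing factor, $F_0$ equals $1+e^{-\zeta\Phi(t)}$. It has the simple zero $\zeta_0(t)=i\pi/\Phi(t)$, with $\mathrm{Im}\,\zeta_0(0)<1$ and $\mathrm{Im}\,\zeta_0(t_1)=2$.

Surround $\zeta_0(t)$ by a circle of small fixed radius. By (13) and Rouché's theorem, some function (12) has exactly one zero $\zeta(t)$ inside this circle for every $t\in[0,t_1]$. This zero is continuous in $t$, and $\mathrm{Im}\,\zeta(0)<1<\mathrm{Im}\,\zeta(t_1)$. So $\zeta(t)=s+i$ for some $t$ and some real $s$.

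By (7), $D_{i\beta}(V+(s+i)W_t)=0$. After a translation, $i\beta$ is irregular for the potential with real part $V(x-t,y)+sW(x,y)$ and imaginary part $W$. ∎

Theorem 1, Lemma 6 and Theorem 2 together give the exact criterion.

**Theorem 3.** *Let $W\in C_0^\infty(\mathbb R^2)$ be real. The direct scattering problem for $\partial_y-\partial_x^2+V+iW$ is uniquely solvable for all $\lambda\in\mathbb C$ and all real $V\in C_0^\infty(\mathbb R^2)$ if and only if*
$$\iint|\partial_xW|\,dxdy\le2\pi.$$

**Remark 2.** If $W\ge0$ is unimodal on every horizontal line, the criterion reads $\int\max_xW\,dy\le\pi$. The necessity of the condition and the case of equality are proved here only for smooth compactly supported functions. We do not treat the endpoint $p=2$ or the inverse problem for complex potentials.
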